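# An Optimal Monte Carlo Method for Tsallis Statistics at Fixed Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for any finite Hamiltonian, simulating Tsallis statistics at a prescribed temperature $T$ reduces to sampling Boltzmann distributions. For $0<q<1$, every equilibrium escort distribution is at most $K(q)$ times a single Boltzmann distribution. The constant lies between $\sqrt2$ and $e$, and we determine its best value. Using this bound, one run of $\tilde O(\delta^{-2}\ln W)$ Boltzmann samples, where $W$ is the number of configurations, gives the free energy and a sampler for all $T$ and all $q\le1/\delta$. The number of samples is optimal up to logarithms. For the Ising model the method takes polynomial time, whereas local dynamics take exponential time when $q>1$.

## 1. Introduction

Consider a system with $W\ge2$ configurations, whose energies $\varepsilon_i$ have minimum zero. In the Tsallis statistics (TS) with normalized averages [1,2], a state is an escort distribution $P$, with energy and entropy

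$$U(P)=\sum_i\varepsilon_iP_i,\qquad S_q(P)=\frac{c(P)-1}{1-q},\qquad c(P)=\Big(\sum_iP_i^{1/q}\Big)^{-q}.\tag{1}$$

Here $q>0$ and $q\ne1$, and $c$ lies between $1$ and $W^{1-q}$. The stationary states at temperature $T$ solve

$$P_i\propto\big[1-(1-q)\varepsilon_i/T'\big]_+^{q/(1-q)},\qquad T'=(1-q)U(P)+Tc(P).\tag{2}$$

These equations can have several solutions. Following Lima and Penna [3], an *equilibrium* is a state $P_T$ that minimizes $U-TS_q$. We write $F(T)$ for the minimum. The natural unit of thermal energy is $\theta=Tc(P_T)$ [4], which tends to $T$ as $q\to1$.

Because Eq. (2) is implicit, it cannot be simulated directly at fixed $T$. Salazar and Toral [5] run the Metropolis algorithm at fixed values of the fictitious temperature $T'$, as in [6], and recover $T$ by integrating along the whole family of solutions. They give no bound on the error or the cost. They also report very slow equilibration for $q>1$, and suggest that every dynamical scheme suffers from it. Methods that first estimate the density of states [7,8] likewise come without guarantees.

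Much more is known about the Boltzmann distributions

$$\mu_\beta(i)=e^{-\beta\varepsilon_i}/Z(\beta).$$

The partition function can be estimated to relative error $\delta$ from $\tilde O(\delta^{-2}\ln W)$ samples, which is nearly optimal [9,10,11]. The density of states can also be estimated, but only at energies that some $\mu_\beta$ visits [10].

These results do not settle the problem for the TS. For $q>1$ the weights (2) are Gamma mixtures of Boltzmann weights [12], but one must control how errors in $Z$ propagate through the implicit equation. For $q<1$ the mixture becomes a complex contour integral [13], and a solution of (2) can be concentrated on energies that no $\mu_\beta$ visits.

In this paper we show that this last obstruction never occurs at equilibrium, and we obtain a method with proved accuracy and nearly optimal cost for every Hamiltonian. Section 2 proves the comparison with a Boltzmann distribution. Section 3 describes the method and its optimality. Section 4 applies it to the Ising model and decides the question of slow equilibration. All results are analytical.

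## 2. The equilibrium states

Put

$$m=\frac1{|1-q|},\qquad a=qm,\qquad \tau=mT.$$

For $\ell=mT'>0$, let $P^\ell$ be the distribution in Eq. (2). For $q<1$ we have $a=m-1$ and $P_i^\ell\propto(\ell-\varepsilon_i)_+^a$. For $q>1$ we have $a=m+1$ and $P^\ell_i\propto(\ell+\varepsilon_i)^{-a}$.

Naudts [14] studied such families rigorously, including the contrast between the two ranges of $q$. We need the following explicit form of the variational principle.

**Lemma 1.** *(a) For $q<1$, let $G(\ell)=\sum_i(\ell-\varepsilon_i)_+^m$, $g=G^{1/2m}$ and $f(\tau)=F(T)-\tau=\min_P(U-\tau c)$. Then*

$$f(\tau)\le U(P^\ell)-\tau c(P^\ell)\le \ell-2\sqrt\tau\,g(\ell)\qquad(\ell>0).\tag{3}$$

*The minimum of the last expression is $f(\tau)$, and the equilibria are the $P^\lambda$ with $\lambda$ a minimizer. They satisfy*

$$\lambda-U=\tau c=\sqrt\tau\,g(\lambda)=\tfrac12(\lambda-f)=m\theta,\qquad \tau\le\lambda\le\tau W^{2/m}.\tag{4}$$

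*(b) For $q>1$, let $g(\ell)=[\sum_i(\ell+\varepsilon_i)^{-m}]^{-1/2m}$ and $f(\tau)=F(T)+\tau=\min_P(U+\tau c)$. Then*

$$f(\tau)=\max_{\ell>0}\,[\,2\sqrt\tau\,g(\ell)-\ell\,].$$

*The equilibrium is unique. It is $P^\lambda$, where $\lambda+U=\tau c=\sqrt\tau\,g(\lambda)=m\theta$.*

*Proof.* (a) Hölder's inequality with exponents $1/q$ and $m$ gives

$$\ell-U(P)\le\sum_iP_i(\ell-\varepsilon_i)_+\le g(\ell)^2/c(P),$$

with equality exactly when $P=P^\ell$. For $P=P^\ell$ we therefore have

$$U-\tau c=\ell-g^2/c-\tau c\le\ell-2\sqrt\tau g,$$

with equality exactly when $g^2=\tau c^2$. This proves (3).

Conversely, given any $P$, choose $\ell=U+\tau c$. Hölder's inequality then reads $\tau c\le\sqrt\tau g$. Hence $U-\tau c=\ell-2\tau c\ge\ell-2\sqrt\tau g$, with equality only if $P=P^\ell$. The two minima thus coincide, and the equality cases give the identities in (4). Finally, $G(\lambda)\ge\lambda^m$, so $\tau\le\tau c\le\lambda\le g^2=\tau c^2\le\tau W^{2/m}$.

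(b) The reverse Hölder inequality gives $\ell+U\ge g^2/c$, with equality exactly when $P=P^\ell$. Hence $U+\tau c\ge2\sqrt\tau g-\ell$ for all $P$ and $\ell$. Equality requires $P=P^\ell$ and $(\ell+U)/c=\tau$. Along $P^\ell$, this ratio runs continuously from $0$ to $\infty$. Equality is therefore attained at some $\lambda$, and every minimizer must equal $P^\lambda$. ∎

In both cases the relation between $\lambda$, $U$ and $c$ is the second equation in (2).

For the rest of this section let $q<1$. A pure ground state gives $f\le-\tau<0$. Eq. (3) then says that, for every real $\ell$,

$$G(\ell)\le\overline G_\tau(\ell):=\Big[\frac{(\ell-f(\tau))_+^2}{4\tau}\Big]^m,\tag{5}$$

with equality at each equilibrium value $\lambda$. Thus equilibrium constrains the whole spectrum, including the levels above the cutoff.

We multiply (5) by $e^{-\beta\ell}$ and integrate over $\ell$. This is the step that leads from bounds on Riesz means to Kac's inequality in spectral theory [15]. It gives

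$$Z(\beta)\le\frac{\Gamma(2m+1)}{\Gamma(m+1)}\,\frac{e^{-\beta f(\tau)}}{(4\tau\beta)^m}\qquad(\beta,\tau>0).\tag{6}$$

We call one independent sample from some $\mu_\beta$ a *draw*. To sample $P^\lambda$, make draws at $\beta$ and accept configuration $i$ with probability

$$\big(w_ie^{1-w_i}\big)^a,\qquad w_i=\beta(\lambda-\varepsilon_i)_+/a.\tag{7}$$

This probability is at most one and is proportional to $(\lambda-\varepsilon_i)_+^ae^{\beta\varepsilon_i}$. The first accepted configuration therefore has law exactly $P^\lambda$. The mean number of draws is

$$R=\Big(\frac a{e\beta}\Big)^a\,\frac{e^{\beta\lambda}Z(\beta)}{A(\lambda)},\qquad A(\lambda)=\sum_i(\lambda-\varepsilon_i)_+^a,\tag{8}$$

and $P^\lambda\le R\,\mu_\beta$ pointwise.

**Theorem 1.** *Let $0<q<1$. For every Hamiltonian, every $T>0$ and every equilibrium $P_T$,*

$$P_T(i)\le K(q)\,\mu_\beta(i)\quad\text{for all }i,\qquad \beta=\frac{1+q}{2\theta},\tag{9}$$

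*where*

$$K(q)=\frac{a^ae^{a+1}\,\Gamma(2a+1)}{(2a+1)^{2a}\,\Gamma(a+1)}.$$

*The rule (7) uses at most $K(q)$ draws on average, and $K$ decreases from $e$ at $q=0$ to $\sqrt2$ at $q=1$.*

*The constant is the best possible. No exact sampler that outputs one of its draws has a smaller worst-case mean cost, even if it chooses its temperatures adaptively.*

*Proof.* Let $D=\lambda-f=2m\theta$. By (4) and (5),

$$G(\lambda)/A(\lambda)=\lambda-U=D/2,\qquad G(\lambda)=(D^2/4\tau)^m.$$

Hence $A(\lambda)=2D^{2m-1}(4\tau)^{-m}$. Inserting this and (6) in (8) gives

$$R\le\Big(\frac ae\Big)^a\,\frac{\Gamma(2a+2)}{\Gamma(a+1)}\,\frac{e^{\beta D}}{(\beta D)^{2a+1}}.\tag{10}$$

The choice $\beta D=2a+1$ is the one in (9), and it makes the right side equal to $K(q)$.

The digamma bounds $\ln(x-\frac12)<\psi(x)<\ln x-\frac1{2x}$ give

$$\frac{d\ln K}{da}=\ln a-\psi(a+1)+2[\psi(2a+1)-\ln(2a+1)]+\frac2{2a+1}<\ln\frac{2a}{2a+1}+\frac1{2a+1}<0.$$

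The limit as $a\to0$ is $e$. By Stirling's formula, the limit as $a\to\infty$ is $\sqrt2$.

We turn to optimality. A procedure that outputs one of its draws, and makes $R$ draws on average, returns $i$ with probability at most $R\sup_\beta\mu_\beta(i)$. It is therefore enough to find equilibria and configurations for which $P_T(i)/\sup_\beta\mu_\beta(i)\to K(q)$.

Lemma 1(a) is unchanged if the energies and $\ell$ are shifted together. We may thus use the spectrum $\varepsilon_j=j^{1/(m-\eta)}$, $j\ge1$, with $\eta>0$ small. For this infinite spectrum,

$$\frac{G(\ell)}{\ell^{2m}}=\ell^{-2m}\int_0^\ell m(\ell-y)^{m-1}\lfloor y^{m-\eta}\rfloor\,dy$$

vanishes for $\ell\le1$ and is $O(\ell^{-\eta})$. It therefore has a maximizer $\lambda_\eta$. As $\eta\to0$, the ratio converges locally uniformly to its value at $\eta=0$. That function stays strictly below its limit at infinity, so $\lambda_\eta\to\infty$.

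Truncate the spectrum at a level above $\lambda_\eta/\eta$. This leaves $\lambda_\eta$ a maximizer. Choose $\tau$ so that the maximum equals $(4\tau)^{-m}$. Then $\ell-2\sqrt\tau g(\ell)\ge0$, with equality at $\lambda_\eta$, so $P^{\lambda_\eta}$ is an equilibrium.

Now put $y_j=\varepsilon_j/\lambda_\eta$ and $\omega=\lambda_\eta^{-(m-\eta)}$. The measures $\omega\sum_j\delta_{y_j}$ converge to $my^{m-1}dy$, and their distribution functions are at most $1+y^m$. Choose $i$ with $y_i\to y_*=m/(2m-1)$. Then

$$\frac{P_T(i)}\omega\to\frac{(1-y_*)^a\,\Gamma(2m)}{m\,\Gamma(m)^2},\qquad\frac\omega{\mu_\beta(i)}=\omega\sum_je^{b(y_i-y_j)}\to\frac{\Gamma(m+1)\,e^{by_*}}{b^m},$$

for each fixed $b=\beta\lambda_\eta>0$. The functions in the second formula are convex in $b$, and their limit has a strict interior minimum at $b=2m-1$. Their infima over all real $b$ therefore converge to that minimum. Its product with the first limit is $K(q)$. ∎

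The restriction to equilibrium is necessary. Take levels $0,1,2$ with degeneracies $1,B,B^4$. Every $\mu_\beta$ gives the middle level probability at most $1/(2B)$, while $P^\ell$ with $\ell=2$ gives it probability $B/(B+2^a)$. Selecting a sample of this solution of (2) from Boltzmann draws takes order $W^{1/4}$ of them.

This example is an instance of the familiar failure of ensemble equivalence where the entropy is not concave [16]. Theorem 1 shows that the minimum free energy criterion excludes such states, at every finite size.

## 3. The Monte Carlo method

It remains to locate the equilibrium without knowing the spectrum. As in [9,10], we choose units in which all energies lie in $\{0\}\cup[1,n]$, and we take $W$ and $n$ as known. We write $\|\cdot\|$ for total variation distance.

**Theorem 2.** *Let $0<\delta\le1/100$. There is a preliminary run of*

$$O\big(\delta^{-2}\ln W\,\ln(n\delta^{-1}\ln W)\big)$$

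*draws, independent of $q$ and $T$, that succeeds with probability at least $3/4$. If it succeeds, the following hold simultaneously for all $T>0$ and all $q\in(0,1/\delta]$, $q\ne1$.*

*(a) The method returns $\hat F$ with $|\hat F-F(T)|\le15\delta\theta$.*

*(b) For $q>1$, each further draw yields a configuration whose law $\hat P_T$ satisfies $\|\hat P_T-P_T\|\le7q\delta$.*

*(c) For $q<1$, the method returns a fictitious temperature $\hat T'$. It samples the corresponding distribution $\hat P_T$ exactly, with fewer than 7 draws on average. The free energy of $\hat P_T$ is at most $F(T)+15\delta\theta$. The value $\hat T'$ lies between the equilibrium values of $T'$ at the temperatures $T(1\pm\xi)^2$, where $\xi=\sqrt{15(1-q)\delta}$. Moreover,*

$$\int_0^\infty\|\hat P_T-P_T\|\,\frac{dT}T\le20\sqrt{(1-q)\delta}\,\ln W.\tag{11}$$

The bound (11) is averaged over $T$ because $P_T$ can jump when $q<1$.

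Apart from the draws, the work is polynomial in $\ln W$, $\ln n$ and $1/\delta$. We count as single operations real arithmetic, elementary and incomplete gamma functions, and the inversion of a monotone function of one variable.

The method has three steps: (i) estimate $Z$; (ii) record a few histograms; (iii) solve the variational problem of Lemma 1. We prove Theorem 2 as we describe them.

**(i) The Boltzmann partition function.** Estimates of this kind are known [10,11]. We include a short derivation, using a schedule of the type introduced in [17].

Let $Q=\ln W$ and $k=128/\delta^2$. Starting from $\beta_0=0$, set

$$\beta_{j+1}=\beta_j+\Delta_j,\qquad\Delta_j=k^{-1}\max(1/n,\ \beta_j/Q),$$

and stop when $\beta_J\ge\ln(4W/\delta)$. This takes $J=O(kQ\ln(n/\delta))$ steps. In each interval make one draw, at a uniformly random $\beta$, and let $X_j$ be $\Delta_j$ times its energy. Define

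$$\hat Z(\beta)=W\exp\Big(-\sum_{r<j}X_r\Big)\qquad\text{for }\beta_j\le\beta<\beta_{j+1},$$

with $\beta_{J+1}=\infty$.

Let $u=-(\ln Z)'$ be the mean Boltzmann energy, and let $u_j=u(\beta_j)$. The function $u$ decreases, $u\le n$, and $\int_0^\infty u\le Q$. Hence $\beta u(\beta)\le Q$ and $\Delta_ju_j\le1/k$.

The mean of $X_j$ is $\ln Z(\beta_j)-\ln Z(\beta_{j+1})$. The energy variance under $\mu_\beta$ is $-u'(\beta)$. With $d_j=u_j-u_{j+1}$, it follows that

$$\operatorname{Var}X_j\le\Delta_jd_j+(\Delta_jd_j)^2/4\le2\Delta_jd_j.$$

Summation by parts, together with $\Delta_j-\Delta_{j-1}\le\Delta_{j-1}/(kQ)$, gives

$$\sum_j\Delta_jd_j\le\frac1k+\frac1{kQ}\sum_{j\ge1}\Delta_{j-1}u_j\le\frac2k.$$

By Kolmogorov's maximal inequality, all partial sums of the $X_j$ are within $\delta/2$ of their means with probability at least $7/8$. The function $\ln Z$ changes by at most $1/k$ on each interval, and by at most $\delta/4$ beyond $\beta_J$. Therefore

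$$|\ln\hat Z(\beta)-\ln Z(\beta)|\le\delta\qquad\text{for all }\beta\ge0.\tag{12}$$

**(ii) The histograms.** Let $b_0=0$, and let $b_{r+1}$ be the first $\beta_j$ with $\hat Z(\beta_j)<\hat Z(b_r)/2$, as long as one exists. Under (12) there are at most $\log_2W+2$ such points, and we abort if there are more. For every $\beta\ge0$, the largest $b_r\le\beta$ satisfies $Z(b_r)\le2e^{2\delta}Z(\beta)\le3Z(\beta)$.

At each $b_r$ make $M=\lceil2\delta^{-2}\ln(16\log_2W+32)\rceil$ draws. The Dvoretzky–Kiefer–Wolfowitz inequality [18] says that an empirical distribution function has uniform error above $\delta/2$ with probability at most $2e^{-M\delta^2/2}$. So, with probability at least $7/8$, every histogram gives the probability of every energy interval to within $\delta$.

Integrating over level sets, the histogram mean $\bar\varphi$ of any nonnegative unimodal function $\varphi$ of the energy is then within $\delta\max\varphi$ of its true mean. This completes the preliminary run, and from now on we assume that it succeeded.

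**(iii) The equilibrium, for $q<1$.** We reweight the histograms, as in [19], but subtract a margin so that $G$ is never overestimated. For $\varepsilon\ge0$ let $\varphi_r(\varepsilon)=(\ell-\varepsilon)_+^me^{b_r\varepsilon}$. This function is unimodal, and its mean under $\mu_{b_r}$ is $G(\ell)/Z(b_r)$. Define

$$\hat G(\ell)=\max_r\ e^{-\delta}\hat Z(b_r)\,\big(\bar\varphi_r-\delta\max\varphi_r\big)_+.$$

We claim that, for all $\ell,\tau>0$,

$$e^{-2\delta}\big[G(\ell)-9\delta\,\overline G_\tau(\ell)\big]\le\hat G(\ell)\le G(\ell).\tag{13}$$

The upper bound follows from steps (i) and (ii). They also give $\hat G\ge e^{-2\delta}[G-2\delta Z(b_r)\max\varphi_r]$ for each $r$. Take $\beta=2m/(\ell-f(\tau))$ and the largest $b_r\le\beta$. By (6),

$$Z(b_r)\max\varphi_r\le3Z(\beta)\Big(\frac m{e\beta}\Big)^me^{\beta\ell}\le3\,\frac{\Gamma(2m+1)\,e^m}{\Gamma(m+1)\,(4m)^m}\,\overline G_\tau(\ell)\le3\sqrt2\;\overline G_\tau(\ell).$$

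The last step uses the fact that the remainder in Stirling's formula decreases. This proves (13). The estimate $\hat G$ may be poor for some $\ell$, but it is accurate wherever (5) is nearly an equality.

The method minimizes $\ell-2\sqrt\tau\,\hat G(\ell)^{1/2m}$ over the grid

$$\ell=\tau e^{j\delta/m},\qquad-15\le j\le\lceil2\delta^{-1}\ln W\rceil.$$

Let $\hat\lambda$ be a minimizer and $\hat f$ the minimum. The outputs are $\hat T'=\hat\lambda/m$, $\hat F=\hat f+\tau$ and $\hat P_T=P^{\hat\lambda}$. Samples are produced by the rule (7), with $\lambda=\hat\lambda$ and $\beta=(2a+1)/(\hat\lambda-\hat f)$.

*The free energy.* Put $\kappa=15\delta$, $\tau_0=\tau e^{-\kappa/m}$ and $f_0=f(\tau_0)$. Let $\lambda_0$ be an equilibrium value at $\tau_0$. By (4), the grid contains a point $\ell_1\in[\lambda_0,\lambda_0e^{\delta/m}]$. Since $f_0<0$,

$$G(\ell_1)\ge G(\lambda_0)=\overline G_{\tau_0}(\lambda_0)\ge e^{-2\delta}\,\overline G_{\tau_0}(\ell_1).$$

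For $\delta\le1/100$ we have $e^{-2\delta}(e^{-2\delta}-9\delta)\ge e^{-\kappa}$. Eq. (13) at $\tau_0$ therefore gives

$$\hat G(\ell_1)\ge e^{-\kappa}\,\overline G_{\tau_0}(\ell_1)=\big[(\ell_1-f_0)^2/4\tau\big]^m.$$

Hence $\hat f\le f_0$. Together with (3) and $\hat G\le G$, this yields

$$f(\tau)\le U(\hat P_T)-\tau c(\hat P_T)\le\hat\lambda-2\sqrt\tau\,g(\hat\lambda)\le\hat f\le f_0.\tag{14}$$

Using $P_T$ as a trial state at $\tau_0$ gives $f_0\le f(\tau)+(\tau-\tau_0)c(P_T)\le f(\tau)+\kappa\theta$. This proves (a) for $q<1$, and the free energy bound in (c).

*The cost of a sample.* Let $\hat D=\hat\lambda-\hat f$. Since $\hat f<0$, we have $\hat\lambda-\varepsilon_i\le\hat D$ for all $i$. Thus

$$A(\hat\lambda)\ge\hat G(\hat\lambda)/\hat D=\hat D^{2m-1}(4\tau)^{-m}.$$

Since $\hat f\le f_0$, Eq. (6) at $\tau_0$ bounds $Z(\beta)$ by $e^\kappa$ times the right side of (6) with $f(\tau)$ replaced by $\hat f$. The calculation that led to (10) now gives $R\le2e^\kappa K(q)\le2e^{1.15}<7$.

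*The position of $\hat T'$.* Let $t=\sqrt\tau$ and $s=t(1\pm\xi)$. Let $\lambda_s$ and $c_s$ belong to an equilibrium at $\tau=s^2$. Using that equilibrium as a trial state, and then (3) and (14), we obtain

$$f_0\le f(s^2)+(s^2-\tau_0)c_s,\qquad f(s^2)\le\hat\lambda-2s\,g(\hat\lambda)\le f_0-2(s-t)g(\hat\lambda).$$

Since $\tau-\tau_0\le\tau\xi^2=(s-t)^2$, we have $s^2-\tau_0\le2s(s-t)$. Also $sc_s=g(\lambda_s)$ by (4). Adding the two inequalities gives

$$(s-t)\,[\,g(\hat\lambda)-g(\lambda_s)\,]\le0.$$

As $g$ is strictly increasing, $\hat\lambda$ lies between the two values $\lambda_s$.

*The distance to equilibrium.* Any choice of equilibrium values $\lambda(T)$ is nondecreasing in $T$. To see this, compare the minima of (3) at two temperatures.

The function $\Lambda(\ell)=\ln\sum_i(1-\varepsilon_i/\ell)_+^a$ is nondecreasing, with values in $[0,\ln W]$. For $\ell<\ell'$ we have $P^{\ell'}\ge e^{\Lambda(\ell)-\Lambda(\ell')}P^\ell$, so $\|P^\ell-P^{\ell'}\|\le\Lambda(\ell')-\Lambda(\ell)$. Consequently,

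$$\|\hat P_T-P_T\|\le\Lambda\big(\lambda(T(1+\xi)^2)\big)-\Lambda\big(\lambda(T(1-\xi)^2)\big).$$

The integral of the right side over $\ln T$ is at most $2\ln\frac{1+\xi}{1-\xi}\,\ln W\le5\xi\ln W$. This proves (11).

**(iii′) The equilibrium, for $q>1$.** Here we use the Gamma representation [12], and only step (i) is needed. Write $h=\ln(\hat Z/Z)$, so that $|h|\le\delta$. For $0\le\sigma\le1$ define

$$I_p(\sigma,\ell)=\int_0^\infty\beta^{p-1}e^{-\ell\beta}Z(\beta)\,e^{\sigma h(\beta)}\,d\beta,$$

$$\mathcal L(\sigma,\ell)=2\ln m-\frac{\ln\Gamma(m)}m+\Big(2+\frac1m\Big)\ln I_m-2\ln I_{m+1}.$$

At $\sigma=0$ we have $I_p=\Gamma(p)\sum_i(\ell+\varepsilon_i)^{-p}$. Since $P^\ell$ satisfies $\ell+U=g^2/c=mI_m/I_{m+1}$, it follows that $e^{\mathcal L(0,\ell)}=(\ell+U)/c$. The equilibrium thus solves $\mathcal L(0,\lambda)=\ln\tau$.

Let $\pi_{\sigma,\ell}$ be the probability density proportional to the integrand of $I_{m+1}$. Then $P^\ell=\int\mu_\beta\,\pi_{0,\ell}(\beta)\,d\beta$.

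The method solves $\mathcal L(1,\hat\lambda)=\ln\tau$, which involves only $\hat Z$. It then picks $\beta$ from $\pi_{1,\hat\lambda}$ and outputs one draw from $\mu_\beta$.

*The distance to equilibrium.* Let $\langle\cdot\rangle$ be the average with weight proportional to the integrand of $I_m$. Put $x=\beta/\langle\beta\rangle$ and $v=\langle(x-1)^2\rangle$.

At $\sigma=0$ this weight is a mixture of Gamma laws of shape $m$, so $v\ge1/m$. For other $\sigma$ the normalized weight changes by a factor between $e^{-2\delta}$ and $e^{2\delta}$. Hence $v\ge e^{-6\delta}/m\ge0.94/m$. Differentiation gives

$$\partial_\ell\mathcal L=\langle\beta\rangle\Big(2v-\frac1m\Big)\ge0.9\,v\langle\beta\rangle,$$

$$|\partial_\sigma\mathcal L|=\Big|\frac{\langle h\rangle}m-2\langle(x-1)h\rangle\Big|\le\delta\Big[\frac1m+2\min(\sqrt v,2)\Big].$$

The function $\mathcal L(0,\cdot)$ takes every real value, and $\mathcal L(\sigma,\cdot)$ differs from it by a bounded amount. So $\mathcal L(\sigma,\lambda_\sigma)=\ln\tau$ defines a unique differentiable path from $\lambda_0=\lambda$ to $\lambda_1=\hat\lambda$.

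Along this path, the logarithmic derivative of $\pi=\pi_{\sigma,\lambda_\sigma}$ is $h-\lambda_\sigma'\beta$ minus its mean. Since $\mathbb E_\pi x=1+v\ge1$,

$$\tfrac12\mathbb E_\pi|x-\mathbb E_\pi x|\le\mathbb E_\pi(x-1)_+=\langle x(x-1)_+\rangle\le v+\tfrac12\sqrt v.$$

The speed of $\pi$ in total variation is therefore at most

$$\frac\delta2+\frac\delta{0.9}\Big[\frac1m+2\min(\sqrt v,2)\Big]\Big(1+\frac1{2\sqrt v}\Big)\le\frac\delta2+\frac\delta{0.9}\Big[\frac1m+\frac1{2m\sqrt v}+5\Big]\le7q\delta.$$

Here we used $1+1/m=q$ and $1/(2m\sqrt v)\le0.3q$. Integrating over $\sigma$ proves (b), because mixing the $\mu_\beta$ cannot increase the distance.

*The free energy.* Let $\hat g=[I_m(1,\ell)/\Gamma(m)]^{-1/2m}$. The derivative of $2\sqrt\tau\hat g-\ell$ is $\sqrt\tau\,e^{-\mathcal L(1,\ell)/2}-1$, so its maximum $\hat f$ is attained at $\hat\lambda$. The output is $\hat F=\hat f-\tau$. Since $|\ln(\hat g/g)|\le\delta/2m$ and $\delta/m\le1$, Lemma 1(b) gives

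$$f-\delta\theta\le2\sqrt\tau\,\hat g(\lambda)-\lambda\le\hat f\le f(\tau e^{\delta/m})\le f+(e^{\delta/m}-1)\,m\theta\le f+2\delta\theta.$$

This proves (a) for $q>1$ and completes the proof of Theorem 2. ∎

The length of the preliminary run is optimal up to logarithms. The next statement is the analogue for the TS of the lower bound in [9].

**Proposition 1.** *Fix $q$ and let $\delta$ be small enough. A procedure that sees only the energies of its draws, and achieves (a) with probability $3/4$, needs*

$$\Omega\big(\delta^{-2}\ln W/\ln(\delta^{-1}\ln W)\big)$$

*draws on some systems with arbitrarily large $W$.*

*Proof.* Take $N$ independent units with $2d$ states each, where $d=\lceil N/(50\delta)\rceil$. In one system, $d$ states of each unit have energy $0$ and the others have energy $1$. In a second system, $d+1$ states have energy $0$. Both have $W=(2d)^N$.

If $W_0$ is the number of ground states, Lemma 1 shows that, as $T\to0$,

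$$F/T\to-\frac{W_0^{1-q}-1}{1-q},\qquad\theta/T\to W_0^{1-q}.$$

The two values of $\ln W_0$ differ by $N\ln(1+1/d)=(50+o(1))\delta$ as $\delta\to0$. At low $T$, the two intervals allowed by (a) are thus disjoint, and the procedure distinguishes the systems.

At any $\beta$, the two energy laws are binomial, with log-odds that differ by $O(1/d)$. Their relative entropy is $O(N/d^2)=O(\delta^2/N)$. The chain rule and Pinsker's inequality show that $\Omega(N/\delta^2)$ draws are needed. ∎

## 4. The 2-dimensional Ising model

We now consider the example of [5],

$$\mathcal H=\sum_{\langle i,j\rangle}(1-S_iS_j),$$

on a periodic square lattice with $N=L^2$ spins and $L\ge3$. It has two ground states, and all other energies lie between $8$ and $4N$.

A zero-field Ising ferromagnet can be sampled within distance $\zeta$ in time polynomial in its size, $\beta$ and $1/\zeta$ [20,21]; see [22] for a faster sampler at fixed $\beta$. For $\beta>\ln(W/\zeta)$, a uniformly random ground state already has this accuracy. We take $\zeta$ much smaller than $\delta$ divided by the number of draws, and couple the approximate draws to exact ones.

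The method then runs in time polynomial in $N$ and $1/\delta$, with a preliminary run of $O(\delta^{-2}N\ln(N/\delta))$ draws. The sampling error $\zeta$ adds $O(\zeta)$ to the error of each output configuration. These bounds are uniform in $T$ and $q$, so they cover the critical region and the crossover $|1-q|\sim1/N$. The same argument gives polynomial time on any connected graph.

The Metropolis algorithm behaves very differently. The following result proves the slowdown observed in [5], for a much larger class of updates.

**Proposition 2.** *Let $q>1$ and*

$$T\le T_N:=4(q-1)N^{-q}(2^N-2)^{q-1}.$$

*Consider any Markov chain that preserves $P_T$ and flips at most $k$ spins per step. From some initial distribution, it needs at least*

$$\frac{2^N-2}{8\,(N/2)^a\,V_k},\qquad V_k=\sum_{j\le k}\binom Nj,$$

*steps to come within distance $1/4$ of $P_T$.*

*Proof.* Let $\mathcal E$ be the set of excited configurations. Their weights $(\lambda+\varepsilon_i)^{-a}$ differ by a factor of at most $(N/2)^a$. Hence

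$$P_T(i)/P_T(\mathcal E)\le\rho:=(N/2)^a/(2^N-2)\qquad(i\in\mathcal E).$$

Suppose that $P_T(\mathcal E)>1/2$. Then $U>4$, so $\theta>4(q-1)$. Also $\sum_iP_T(i)^{1/q}>\frac12\rho^{1/q-1}$, so $c<N^q(2^N-2)^{1-q}$. These give $T=\theta/c>T_N$, contrary to the hypothesis. The ground states therefore carry at least half of the probability.

Start the chain from $P_T$ conditioned on $\mathcal E$. Since $P_T$ is preserved, each excited configuration has probability at most $\rho$ at every later time. At most $2V_k$ of them can reach a ground state in one step. After $t$ steps, the distance to $P_T$ is thus at least $\frac12-2tV_k\rho$. ∎

For fixed $q>1$, the bound $T_N$ grows exponentially with $N$, so the proposition applies at every fixed temperature. For single spin flips the time is at least $2^N$ divided by a power of $N$. By Hoeffding's inequality, it remains exponential whenever $k\le(\frac12-\eta)N$ for a fixed $\eta>0$.

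The expectation of Salazar and Toral is therefore correct for every dynamics of bounded range, and even for moves that flip almost half of the spins. It does not extend to all schemes: step (iii′) changes the temperature and the configuration together, and takes polynomial time.

Finally, Theorems 1 and 2 use nothing about the model except the ability to make draws. Any present or future Boltzmann sampler thus yields an equilibrium sampler for the TS. The method does not give the metastable and unstable branches for $q<1$, and the example at the end of Section 2 shows that selection among Boltzmann draws cannot in general give them efficiently.
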